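\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[hidelinks]{hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem*{theorem*}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\newtheorem{example}[proposition]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\A}{\mathbb A}
\newcommand{\Gm}{{\mathbb G_m}}
\newcommand{\Ga}{\mathbb G_a}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cZ}{\mathcal Z}
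\newcommand{\Spc}{\mathrm{Spc}}
\newcommand{\pf}{\mathrm{pf}}
\newcommand{\Spf}{\mathrm{Spc}^{\mathrm{pf}}}
\newcommand{\PSh}{\mathcal P}
\newcommand{\Perf}{\mathrm{Perf}}
\newcommand{\Sm}{\mathrm{Sm}^{\mathrm{aff}}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\Fl}{\mathrm{Fl}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator*{\colim}{colim}

\title{Witt vector affine Grassmannians and motivic loop spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $O$ be a complete discrete valuation ring with perfect residue field $k$ of characteristic $p>0$, and let $G$ be a reductive $O$-group. We show that the Witt vector affine Grassmannian of $G$ and the usual affine Grassmannian of $G_k$ are equivalent in the unstable, cdh-local motivic homotopy theory of perfect schemes. For isotropic $G_k$ this identifies the former with the perfection of the motivic loop space $\Omega_{\Gm}G_k$, a mixed characteristic form of the theorem of Quillen and Garland--Raghunathan. We also show that the loop group of a residually split simply connected group, possibly wildly ramified, is determined as a group up to homotopy by its affine Cartan matrix.
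\end{abstract}

\maketitle

\section{Introduction}

This note is about the homotopy types of affine Grassmannians in mixed characteristic. Let $O$ be a complete discrete valuation ring with uniformizer $\pi$, fraction field $F$ and perfect residue field $k$ of characteristic $p>0$. For a perfect $k$-algebra $R$ put $O_R=W(R)\,\widehat\otimes_{W(k)}\,O$ and $F_R=O_R[1/\pi]$. The \emph{affine Grassmannian} $\Gr_G$ of a reductive $O$-group $G$ is the \'etale sheafification of
\[ R\mapsto G(F_R)/G(O_R). \]
For $O=k[[t]]$ we recover the perfection of the usual affine Grassmannian $\Gr_{G_k}$ of the special fibre. When $F$ has characteristic zero we obtain the Witt vector affine Grassmannian of Zhu \cite{Zhu}. Bhatt and Scholze proved that it is an increasing union of perfections of projective varieties \cite{BS}.

The usual affine Grassmannian is a loop space, and in particular it is a group up to homotopy. We ask whether this remains true in mixed characteristic. The difficulty is that an element of $G(\Q_p)$ is not a loop in any evident sense. There is no subgroup of polynomial loops, one cannot evaluate at $p=1$, and there is no curve over $k$ on which to form the fusion product. Nevertheless we show that the answer is yes, for every $p$.

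\subsection*{Classical analog}
For a complex reductive group $G$, Quillen and Garland--Raghunathan proved that $\Gr_G(\CC)\simeq\Omega G(\CC)$ \cite{GR,Mit}. Bachmann established an algebraic version in the Morel--Voevodsky category $\Spc(k)$ of motivic spaces. Call a reductive $k$-group \emph{isotropic} if each almost $k$-simple factor of its derived group contains a copy of $\Gm$. For such a group $G_k$, he proved
\begin{equation}\label{eq:bachmann}
\Omega_{\Gm}G_k\simeq \Gr_{G_k}|_{\Sm_k}\quad\text{in }\Spc(k)_*,
\end{equation}
where the right hand side is the restriction to smooth affine schemes \cite[Theorem 15]{Bac}. The proof rests on the representability theorems of Asok--Hoyois--Wendt \cite{AHW2}, which are extended to finite fields in \cite{AHW3}.

\subsection*{Main result}
Since $\Gr_G$ is only defined on perfect rings, and is singular, we work in the $\infty$-category $\Spf(k)$ obtained from presheaves on perfect $k$-schemes by imposing cdh descent and $\A^1$-invariance. This is the perfect version of Voevodsky's homotopy theory of singular varieties \cite{Voe}. Perfection of schemes induces a functor $\pf\colon\Spc(k)\to\Spf(k)$ which preserves colimits and finite products.

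\begin{theorem*}[See Theorem \ref{thm:main}]
For every reductive $O$-group $G$ there is a pointed equivalence $\Gr_G\simeq\Gr_{G_k}$ in $\Spf(k)$. If $G_k$ is isotropic, then
\[ \Gr_G\simeq\pf(\Omega_{\Gm}G_k). \]
\end{theorem*}

The method also applies to the loop group $LH\colon R\mapsto H(F_R)$ of an $F$-group $H$ without a reductive model. Recall that $H$ is \emph{residually split} if its split rank does not grow under unramified extensions of $F$. This is automatic when $k$ is algebraically closed.

\begin{theorem*}[See Theorem \ref{thm:groups}]
Let $H$ be a residually split, simply connected semisimple $F$-group. Up to equivalence, the group object $LH$ of $\Spf(k)$ and its partial affine flag varieties depend only on $k$ and on the affine Cartan matrix of $H$.
\end{theorem*}

The cdh topology is used in an essential way, in Proposition \ref{prop:building}. We do not know whether the theorems hold with the Nisnevich topology in its place.

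\subsection*{Earlier work}
The comparisons between the two characteristics that we know of concern sheaves or motives. Bando \cite{Ban} placed the two Grassmannians in a single family and deduced equivalences of derived Satake and affine Hecke categories. Yun and Zhu \cite{YZ} compared affine Hecke categories for tamely ramified groups. Bartling and \c{C}ilo\u{g}lu \cite{BC} did the same for motivic Hecke categories, using a family built from Pappas--Zhu group schemes. Our results are unstable, retain the group structure, and allow wild ramification. For split $G$ the bare equivalence $\Gr_G\simeq\Gr_{G_k}$ could presumably also be extracted from Bando's family, using Demazure resolutions. Our proof uses no family.

Instead we use the contractibility of the building. In topology this idea is due to Quillen and Mitchell \cite{Mit}, and it gives Kitchloo's decomposition of the classifying space of a Kac--Moody group; see \cite{BK}. Tao and Travkin \cite{TT} prove a related decomposition of the affine Hecke category. The passage to twisted forms follows the approach of Bruhat and Tits to Galois cohomology \cite{BT3}.

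\subsection*{Organisation and further results}
Section \ref{sec:spaces} sets up $\Spf(k)$. Motivic localization need not preserve fibres, so we isolate a class of \emph{strong equivalences} which do induce equivalences on fibres. Unipotent gerbes belong to this class (Proposition \ref{prop:unipotent}).

In Section \ref{sec:buildings} we connect the classifying stack of a loop group, by strong equivalences, to a finite colimit of classifying stacks of linear algebraic $k$-groups (Proposition \ref{prop:building}). This colimit does not depend on $O$ (Proposition \ref{prop:rigid}).

Section \ref{sec:main} contains the two theorems and their consequences. For split simply connected $G$, we identify $LG$ with a free loop space and show that reduction modulo $\pi$ extends, up to homotopy, to a homomorphism $LG\to G_k$ (Corollary \ref{cor:free}). We also compute the \'etale cochains of $\Gr_G$ as an $E_\infty$-algebra (Corollary \ref{cor:cochains}).

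\subsection*{Language and notation}
We use $\infty$-categories \cite{HTT}. We write $\Perf_k$ for the category of perfections of affine $k$-schemes of finite type, and $\PSh$ for the $\infty$-category of presheaves of spaces on $\Perf_k$. Functors on perfect $k$-algebras are viewed as objects of $\PSh$ by restriction. Thus a $k$-scheme and its perfection define the same object. For an \'etale sheaf of groups $P$, the symbol $BP$ always denotes the stack of \'etale $P$-torsors.

\section{Perfect motivic spaces}\label{sec:spaces}

Let $V$ be a perfect henselian valuation ring containing $k$. The \emph{stalk} of $\cX\in\PSh$ at $V$ is the filtered colimit of the spaces $\cX(R)$, taken over all $R\to V$ with $\Spec R\in\Perf_k$. A map is a \emph{local equivalence} if it is an equivalence on all stalks. Stalks commute with colimits and finite limits. If a functor commutes with filtered colimits of perfect rings, then its stalk at $V$ is its value on $V$.

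\begin{remark}\label{rem:cdh}
Composition with perfection embeds $\PSh$ fully faithfully into presheaves on affine $k$-schemes of finite type, and preserves colimits. The cdh $\infty$-topos of $k$ is hypercomplete \cite[\S2.4]{EHIK}, and henselian valuation rings form a conservative family of points for it \cite{GK}. Hence our local equivalences are exactly the maps which become equivalences of cdh sheaves. In particular they form a strongly saturated class of small generation \cite[Proposition 5.5.4.16]{HTT}.
\end{remark}

\begin{definition}
For $\cX\in\PSh$, let $\Spf(\cX)$ be the localization of $\PSh_{/\cX}$ at the local equivalences and the projections $\A^1\times\cZ\to\cZ$, for $\cZ\in\PSh_{/\cX}$. The maps it inverts are called \emph{equivalences over $\cX$}. For $\cX=\Spec k$ we write $\Spf(k)$ and speak of \emph{motivic equivalences}.
\end{definition}

A map $f\colon\cX\to\cY$ gives a pullback functor $f^*\colon\PSh_{/\cY}\to\PSh_{/\cX}$, with left adjoint the forgetful functor $f_\sharp$. Both functors preserve colimits and both kinds of generating maps. Hence both preserve equivalences over the respective bases, and they induce an adjunction
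\begin{equation}\label{eq:adj}
f_\sharp\colon\Spf(\cX)\rightleftarrows\Spf(\cY)\colon f^*.
\end{equation}
It also follows that motivic equivalences are stable under finite products. So $\PSh\to\Spf(k)$ preserves finite products and group objects.

Let $\pf\colon\PSh(\Sm_k)\to\PSh$ be the left Kan extension along perfection, where $\PSh(\Sm_k)$ denotes presheaves on smooth affine $k$-schemes. The second part of the next lemma is an unstable counterpart of a statement about motives in \cite[Section 4]{Bac}.

\begin{lemma}\label{lem:pf}
The functor $\pf$ induces a functor $\Spc(k)\to\Spf(k)$ which preserves colimits and finite products. If $X$ is a functor on all $k$-algebras commuting with filtered colimits, then $\pf(X|_{\Sm_k})\to X$ is a local equivalence.
\end{lemma}
\begin{proof}
By Temkin's inseparable local uniformization \cite{Tem}, a perfect valuation ring $V\supset k$ is a filtered colimit of smooth $k$-algebras $R_i$; see \cite[\S4.1]{AD}. For $X\in\PSh(\Sm_k)$ the stalk of $\pf(X)$ at $V$ is $\colim_iX(R_i)$, since both expressions preserve colimits in $X$ and agree on representables. This proves the second assertion.

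As $V$ is henselian, the same formula shows that Nisnevich covering sieves are sent to local equivalences. Perfection of schemes preserves finite products, and hence so does $\pf$. In particular it preserves the projections $\A^1\times X\to X$. The first assertion follows.
\end{proof}

We now introduce the maps that allow us to compare fibres. A closely related notion appears in the study of separated localizations in \cite{CORS}.

\begin{definition}
A map $f\colon\cX\to\cY$ in $\PSh$ is \emph{acyclic} if it is an equivalence over $\cY$. It is a \emph{strong equivalence} if the adjunction \eqref{eq:adj} is an equivalence of $\infty$-categories.
\end{definition}

Acyclic maps are stable under base change. Conversely, $f$ is acyclic if its base change along every $T\to\cY$ with $T\in\Perf_k$ is acyclic, because $f$ is the colimit of these base changes. Strong equivalences satisfy two-out-of-three.

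\begin{lemma}\label{lem:strong}
\leavevmode
\begin{enumerate}
\item If $f\colon\cX\to\cY$ and its diagonal $\cX\to\cX\times_\cY\cX$ are acyclic, then $f$ is a strong equivalence. In particular local equivalences are strong equivalences.
\item A colimit of strong equivalences, formed in the arrow category of $\PSh$, is a strong equivalence.
\item Suppose that the horizontal maps in the commutative square
\[
\begin{CD}
\cX' @>{f'}>> \cY'\\
@VVV @VVV\\
\cX @>f>> \cY
\end{CD}
\]
are strong equivalences. Then $T\times_\cX\cX'\to T\times_\cY\cY'$ is a motivic equivalence for every $T\to\cX$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) At any object, the counit of $f_\sharp\dashv f^*$ is a base change of $f$ and the unit is a base change of the diagonal.

(2) It suffices to show that $\Spf(\cX)\simeq\lim_i\Spf(\cX_i)$ for $\cX=\colim_i\cX_i$. By descent we have $\PSh_{/\cX}\simeq\lim_i\PSh_{/\cX_i}$, so we need only match the local objects. Pullback preserves local objects, since its left adjoint preserves equivalences. Conversely, suppose that all the pullbacks $\cZ_i$ of $\cZ\in\PSh_{/\cX}$ are local. We have
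\[ \mathrm{Map}_\cX(-,\cZ)\simeq\lim_i\mathrm{Map}_{\cX_i}(-\times_\cX\cX_i,\cZ_i). \]
Since pullback preserves equivalences, $\cZ$ is local.

(3) The map $f'$ is the counit of $f'_\sharp\dashv f'^*$ at the final object, so it is acyclic. Thus $f_\sharp\cX'\to\cY'$ is an equivalence over $\cY$. Because \eqref{eq:adj} is an equivalence, the adjoint map $\cX'\to f^*\cY'$ is an equivalence over $\cX$. Now pull back to $T$.
\end{proof}

\subsection*{Specialisation to classifying stacks}
Let $P$ be an \'etale sheaf of groups on $\Perf_k$, and let $U\subset P$ be a normal subsheaf.

\begin{definition}
A \emph{linear filtration} of $U$ in $P$ is a chain $U=U_0\supset U_1\supset\cdots$ of normal subsheaves of $P$ with $U=\lim_iU/U_i$, together with isomorphisms $U_i/U_{i+1}\cong\Ga^{n_i}$ under which the conjugation action of $P$ is linear.
\end{definition}

\begin{proposition}\label{prop:unipotent}
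If $U$ has a linear filtration in $P$, then $f\colon BP\to B(P/U)$ is a strong equivalence.
\end{proposition}
\begin{proof}
We verify the hypothesis of Lemma \ref{lem:strong}(1). Let $T\in\Perf_k$. We use two facts. Vector bundles on $T$ have no higher \'etale cohomology. A product of vector bundles over $T$, possibly infinite, is acyclic over $T$, because scalar multiplication contracts it to the zero section.

A base change of the diagonal of $f$ to $T$ is the sheaf $Z$ of isomorphisms between two $P$-torsors $\cE,\cE'$ that lift a given isomorphism $\cE/U\cong\cE'/U$. Define $Z_i$ in the same way for $\cE/U_i$ and $\cE'/U_i$. Then $Z_0=T$ and $Z=\lim_iZ_i$. The map $Z_{i+1}\to Z_i$ is a torsor under the vector bundle $W_i=\cE\times^P(U_i/U_{i+1})$. By induction $Z_i$ lies in $\Perf_k$, so this torsor is trivial and $Z_{i+1}\cong Z_i\times_TW_i$. Therefore $Z\cong\prod_iW_i$ over $T$. Thus $Z\to T$ is acyclic and has a section.

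Now let $\cE_0$ be a $P/U$-torsor on $T$. The obstruction to lifting a $P/U_i$-torsor to $P/U_{i+1}$ lies in $H^2$ of a vector bundle, so there is a compatible system of lifts $\cE_i$. A section of $\cE_0$ over an affine \'etale cover of $T$ lifts successively to all the $\cE_i$. Hence $\lim_i\cE_i$ is an \'etale $P$-torsor lifting $\cE_0$. It defines a section
\[ s\colon T\to T\times_{B(P/U)}BP. \]
By the previous paragraph, any two lifts are isomorphic over any object of $\Perf_k$ mapping to $T$. So the target of $s$ is the colimit in $\PSh$ of the \v{C}ech nerve of $s$. The terms of this nerve are products of vector bundles over $T$, and hence the colimit is acyclic over $T$.
\end{proof}

\section{Loop groups and buildings}\label{sec:buildings}

We begin by recalling what we need from Bruhat--Tits theory \cite{BT1,BT2,Tits,KP}. Throughout this section, $(H,A)$ is a pair of one of the following two kinds.
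\begin{enumerate}
\item[(a)] $H$ is a residually split, simply connected semisimple $F$-group, and $A$ is trivial.
\item[(b)] $H$ is the base change to $F$ of a pinned split adjoint group over $\Z$, and $A$ is a group of pinned automorphisms.
\end{enumerate}
Choose a maximal split torus $S\subset H$ and an alcove in its apartment. In case (b) we take those defined by the pinning, so that $A$ preserves them. Let $\Delta$ index the simple affine roots. Write $a_i\in X^*(S)$ for their gradients and $a_i^\vee\in X_*(S)$ for the corresponding coroots. The \emph{affine Cartan matrix} of $H$ is $(\langle a_j,a_i^\vee\rangle)_{i,j\in\Delta}$.

The faces of the alcove correspond to the subsets $J\subset\Delta$ which contain no connected component of the affine Dynkin diagram. We call such subsets \emph{types}, and write $A_J\subset A$ for the stabilizer of $J$. Let $\cH_J$ be the parahoric $O$-group scheme of type $J$, with connected fibres, and put $P_J(R)=\cH_J(O_R)$. Let $M_J$ be the maximal reductive quotient of the special fibre of $\cH_J$, and let $P_J^+$ be the kernel of the surjection $P_J\to M_J$. We use the following facts.

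\begin{enumerate}
\item[(B1)] The group $M_J$ is split, with maximal torus $S_k$, simple roots $a_j$ and simple coroots $a_j^\vee$, for $j\in J$. For $J\subset J'$ we have $P_{J'}^+\subset P_J^+\subset P_J\subset P_{J'}$, and $P_J/P_{J'}^+$ is the standard parabolic subgroup $Q_{J,J'}\subset M_{J'}$ of type $J$. The map $Q_{J,J'}\to M_J$ is the projection onto the reductive quotient, and is the identity on $S_k$. See \cite[4.6]{BT2} or \cite[\S8.4]{KP}.

\item[(B2)] The \'etale quotient $LH/P_J$ is an increasing union of perfections of projective $k$-schemes. See \cite[Corollary 9.6]{BS} in mixed characteristic, and \cite{PR,Ric} in equal characteristic. Its neutral component is $\Fl_J=\cG^\circ/P_J$, where $\cG^\circ\subset LH$ is the kernel of the Kottwitz homomorphism \cite{PR,Zhu}. In case (a) we have $\cG^\circ=LH$.

\item[(B3)] For an algebraically closed field $C\supset k$, the set $\Fl_J(C)$ is the set of facets of type $J$ in the building of $H$ over $F_C$; see \cite[Appendix]{PR}. This building is a complete CAT(0) space. The groups $H(F_C)$, $A$ and $\mathrm{Aut}(C/k)$ act on it by isometries permuting the facets. A group of isometries with a bounded orbit has a fixed point \cite[3.2]{BT1}.
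\end{enumerate}

\begin{lemma}\label{lem:filtration}
The group $P_J^+$ has a linear filtration in $P_J\rtimes A_J$.
\end{lemma}
\begin{proof}
Suppose first that we are in case (a). The kernel of $P_J\to\cH_{J,k}$ is filtered by the congruence subgroups, and each successive quotient is the adjoint representation of $\cH_{J,k}$. It remains to filter the unipotent radical of $\cH_{J,k}$. McNinch \cite{McN} proved that if a smooth connected affine group over a perfect field acts on a smooth connected unipotent group, then the latter has an invariant filtration whose quotients are vector groups with linear action. This is what we need.

In case (b), let $x$ be the barycentre of the face $J$; it is fixed by $P_J\rtimes A_J$. We use the Moy--Prasad subgroups $P_{x,r}$, $r>0$ \cite{MP}. They are normal in $P_J\rtimes A_J$, start with $P_J^+$, and are cofinal with the congruence subgroups. The root group and torus coordinates identify $P_{x,r}/P_{x,r+}$ with the vector group $\mathrm{gr}^r_x\mathfrak h$, where $\mathfrak h=\operatorname{Lie}H$.

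To see that the action is linear, send $g\in P_{x,r}$ to the degree $r$ endomorphism of $\mathrm{gr}_x\mathfrak h\cong\mathfrak h_k[\pi^{\pm1}]$ induced by $\mathrm{Ad}(g)-1$. This is an equivariant homomorphism into a linear representation. Evaluating on root groups and on the torus shows that it induces the linear map $\mathrm{ad}$ on $\mathrm{gr}^r_x\mathfrak h$. That map is injective, since the Lie algebra of an adjoint group has trivial centre. So $P_{x,r}/P_{x,r+}$ is a subrepresentation.
\end{proof}

Put $\cG=\cG^\circ\rtimes A$. For $J\subset J'$ the inclusion $P_J\subset P_{J'}$ does not induce a map $M_J\to M_{J'}$. To obtain a diagram of finite dimensional groups, we therefore pass to the barycentric subdivision of the alcove.

\begin{definition}
Let $I_m$ be the set of chains of types $\sigma=(J_0\subsetneq\dots\subsetneq J_m)$. Put
\[ P_\sigma=P_{J_0},\qquad Q_\sigma=P_{J_0}/P^+_{J_m}=Q_{J_0,J_m}. \]
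For a subchain $\tau\subset\sigma$, the inclusion $P_\sigma\subset P_\tau$ induces $Q_\sigma\to Q_\tau$, by (B1). Both diagrams carry an action of $A$. Taking coproducts and quotients in \'etale stacks, we obtain semi-simplicial objects
\[ \cX_m=\Big[\coprod_{\sigma\in I_m}BP_\sigma\Big/A\Big],\qquad
   \cY_m=\Big[\coprod_{\sigma\in I_m}BQ_\sigma\Big/A\Big]. \]
Let $\cX$ and $\cY$ be their colimits in $\PSh$.
\end{definition}

The main result of this section is the following.

\begin{proposition}\label{prop:building}
The natural maps $B\cG\leftarrow\cX\to\cY$ are strong equivalences.
\end{proposition}
\begin{proof}
Up to local equivalence, $\cX_m\to\cY_m$ is a coproduct of maps $B(P_\sigma\rtimes A_\sigma)\to B(Q_\sigma\rtimes A_\sigma)$, where $A_\sigma$ is the stabilizer of $\sigma$. The kernel is $P_{J_m}^+$, and $P_\sigma\rtimes A_\sigma\subset P_{J_m}\rtimes A_{J_m}$. So these maps are strong equivalences, by Lemma \ref{lem:filtration} and Proposition \ref{prop:unipotent}. By Lemma \ref{lem:strong}(1,2), so is $\cX\to\cY$.

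We show that $\cX\to B\cG$ is even a local equivalence. Put $\cB_m=\coprod_{\sigma\in I_m}\cG^\circ/P_\sigma$. This is a semi-simplicial ind-scheme with an action of $\cG$, and $\cX_m=[\cB_m/\cG]$. Let $\cE$ be a $\cG$-torsor on some $T\in\Perf_k$. The base change of our map along $\cE\colon T\to B\cG$ is
\[ \colim_m\,(\cE\times^\cG\cB_m)\to T. \]
Fix a perfect henselian valuation ring $V$ and a point $x\in T(V)$. We must show that the fibre over $x$ of the induced map of stalks is contractible.

Since $V$ is henselian, there is a finite \'etale Galois extension of valuation rings $V\subset V'$ over which $x$ lifts to an \'etale cover of $T$ trivializing $\cE$. Let $\Gamma$ be its group, let $K\subset K'$ be the fraction fields, and let $C$ be an algebraic closure of $K'$. The torsor gives a cocycle $\Gamma\to\cG(V')$, by which we twist all Galois actions. By (B2), the functor $\cB_m$ commutes with filtered colimits of perfect rings. So by Galois descent, our fibre is the realization of the semi-simplicial set $\cB_\bullet(V')^\Gamma$. By (B2) and the valuative criterion of properness, and because $K$ is perfect,
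\[ \cB_\bullet(V')^\Gamma=\cB_\bullet(K')^\Gamma=\cB_\bullet(C)^{\mathrm{Gal}(C/K)}. \]

A facet of type $J_0$ has exactly one face of each type $J\supset J_0$. Hence by (B3), $\cB_\bullet(C)$ is the barycentric subdivision of the building of $H$ over $F_C$. A simplex of this subdivision which is stable under an automorphism of the building is fixed pointwise. Our fibre is therefore the fixed point set of $\mathrm{Gal}(C/K)$ on the building, for the twisted action. This action is by isometries. The orbit of the barycentre of our alcove is finite, since that point is fixed by $\mathrm{Gal}(C/K')$. So the fixed point set is nonempty. It is also convex, and therefore contractible.
\end{proof}

Now let $O'$ be a second complete discrete valuation ring with residue field $k$, and let $(H',A)$ be a pair of the same kind over its fraction field. We mark the corresponding objects with a prime.

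\begin{proposition}\label{prop:rigid}
In case (a), suppose given a bijection $\Delta\cong\Delta'$ which preserves the affine Cartan matrices. In case (b), suppose that $H$ and $H'$ come from the same pinned group over $\Z$. Then there is an $A$-equivariant isomorphism of diagrams $(Q_\sigma)\cong(Q'_\sigma)$, and hence an isomorphism $\cY_\bullet\cong\cY'_\bullet$.

In case (b), let $\Delta_0\subset\Delta$ be the set of finite simple roots. Then the isomorphism is the identity on $M_{\Delta_0}=H_k=M'_{\Delta_0}$.
\end{proposition}
\begin{proof}
We first find an isomorphism $X_*(S)\cong X_*(S')$ matching the $a_i$ and the $a_i^\vee$. In case (b) take the identity. In case (a) the group $H$ is quasi-split and simply connected, so $X_*(S)$ is spanned by the relative coroots. Every relative root is the gradient of an affine root. As $H$ is residually split its affine root system is reduced, so every affine root is conjugate to a simple one under the affine Weyl group. Hence the $a_i^\vee$ span $X_*(S)$. The $a_j$ span $X^*(S)_\Q$, so they embed $X_*(S)$ in $\Z^\Delta$. The image is the lattice spanned by the rows of the Cartan matrix, which gives the required isomorphism.

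Next we choose pinnings. For each $i\in\Delta$, choose a parametrization $x_i$ of the root group of $a_i$ in $M_{\{i\}}$. For $J\ni i$, the projection $Q_{\{i\},J}\to M_{\{i\}}$ identifies the root groups of $a_i$ in $M_J$ and in $M_{\{i\}}$. So the $x_i$ pin all the groups $M_J$, and all the projections $Q_{J,J'}\to M_J$ respect these pinnings. Do the same for $H'$.

By (B1) and the isomorphism theorem for pinned groups, there are unique pinned isomorphisms $\phi_J\colon M_J\to M'_J$ inducing the given isomorphism of tori. For $J\subset J'$, the map $\phi_{J'}$ carries $Q_{J,J'}$ onto $Q'_{J,J'}$. On the reductive quotients it induces a pinned isomorphism, which must be $\phi_J$. Every transition map $Q_\sigma\to Q_\tau$ is the restriction of one of the projections. Hence the $\phi_J$ define an isomorphism of diagrams.

In case (b) we choose the $x_i$ as follows. Fix parametrizations $u_a$ of the root groups over $\Z$. Let $x_i(c)$ be the class of $u_{a_i}(\tilde c)$ for $i\in\Delta_0$, and of $u_{a_i}(\tilde c\pi)$ for $i\notin\Delta_0$, where $\tilde c$ lifts $c$. Use the same formulas for $O'$. Then $\phi_{\Delta_0}$ is the identity. For $\alpha\in A$ we have $\alpha(x_i(c))=x_{\alpha(i)}(\pm c)$, with a sign that is determined over $\Z$ and so is the same for $O$ and $O'$. Thus $\phi_{\alpha(J)}\circ\alpha$ and $\alpha\circ\phi_J$ agree on the torus and on the simple root groups, and they are equal.
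\end{proof}

\section{Main result}\label{sec:main}

We can now prove the theorems of the introduction. Let $(H,A)$ be as in Section \ref{sec:buildings}, and let $J$ be a type fixed by $A$. The chain $(J)\in I_0$ gives a commutative diagram
\begin{equation}\label{eq:zigzag}
\begin{CD}
B(P_J\rtimes A) @= B(P_J\rtimes A) @>>> B(M_J\rtimes A)\\
@VVV @VVV @VVV\\
B\cG @<<< \cX @>>> \cY.
\end{CD}
\end{equation}
Its horizontal maps are strong equivalences, by Lemma \ref{lem:filtration} and Propositions \ref{prop:unipotent} and \ref{prop:building}. By Lemma \ref{lem:strong}(3), the three vertical maps have motivically equivalent pullbacks to any $T\to\cX$. By Proposition \ref{prop:rigid}, the right hand column does not depend on $O$.

\begin{theorem}\label{thm:main}
Let $G$ be a reductive $O$-group. There is a pointed equivalence $\Gr_G\simeq\Gr_{G_k}$ in $\Spf(k)$. If $G_k$ is isotropic, then $\Gr_G\simeq\pf(\Omega_{\Gm}G_k)$, and in particular $\Gr_G$ is a group object of $\Spf(k)$.
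\end{theorem}
\begin{proof}
The scheme of connected components of $\Gr_G$ is the \'etale $k$-scheme $\pi_1(G_k)$ of cocharacters modulo coroots \cite[\S1.4]{Zhu}, \cite{PR}. Over $\bar k$, each component maps isomorphically onto a component of $\Gr_{G_{\mathrm{ad}}}$. Indeed, by the Cartan decomposition the maps between corresponding Schubert varieties are bijective on geometric points. They are therefore universal homeomorphisms of perfect schemes, and so isomorphisms \cite[Lemma 3.8]{BS}.

Let $\Spec k'$ be a component of $\pi_1(G_k)$, and let $Z\subset\Gr_G$ be its preimage. Up to local equivalence, $\Gr_G$ is the coproduct of these $Z$. So it suffices to describe $Z\in\Spf(k)$ in terms of $G_k$ and the chosen component. By the above, $Z$ is isomorphic to the component of $(\Gr_{G_{\mathrm{ad}}})_{k'}$ indexed by some $\bar\omega\in\pi_1(G_{\mathrm{ad},k})(k')$.

Let $H$ be the pinned split form of $G_{\mathrm{ad}}$. Choose $\omega\in\pi_1(H)$ which is carried to $\bar\omega$ by some isomorphism $H_{\bar k}\cong G_{\mathrm{ad},\bar k}$, and let $A$ be the group of pinned automorphisms fixing $\omega$. Then $(H,A)$ is of kind (b). The group $\pi_1(H)$ acts on the alcove; put $J=\omega(\Delta_0)$. This type is fixed by $A$. Let $\dot\omega\in H(F)$ be a representative which stabilizes the alcove. Then $g\mapsto g\dot\omega$ identifies $\Fl_J$ with the component of $\Gr_H$ indexed by $\omega$, equivariantly for $\cG$.

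The isomorphisms $H\to G_{\mathrm{ad}}$ carrying $\omega$ to $\bar\omega$ form an $H\rtimes A$-torsor $E$ over $O_{k'}$. It is smooth, so it becomes trivial over a finite unramified extension. Thus $R\mapsto E(O_R)$ defines a point
\[ \xi\colon\Spec k'\to B(P_{\Delta_0}\rtimes A)\to\cX, \]
and $Z$ is the twist of $\Fl_J$ by this torsor. In other words, $Z$ is the pullback along $\xi$ of the left column of \eqref{eq:zigzag}. Hence
\[ Z\simeq\Spec k'\times_\cY B(M_J\rtimes A)\quad\text{in }\Spf(k), \]
where $\Spec k'\to B(M_{\Delta_0}\rtimes A)\to\cY$ classifies the special fibre of $E$. By Proposition \ref{prop:rigid}, the right hand side is unchanged when we replace $(O,G)$ by $(k[[t]],G_k\otimes_kk[[t]])$. This proves that $\Gr_G\simeq\Gr_{G_k}$.

For the neutral component we have $k'=k$ and $J=\Delta_0$. All three pullbacks are then compatibly pointed by $E$, so the equivalence is pointed. Finally, the usual affine Grassmannian is of ind-finite type, so Lemma \ref{lem:pf} gives $\pf(\Gr_{G_k}|_{\Sm_k})\simeq\Gr_{G_k}$. The second assertion now follows from \eqref{eq:bachmann}, and the last one holds because $\Omega_{\Gm}$ and $\pf$ preserve finite products.
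\end{proof}

\begin{theorem}\label{thm:groups}
Let $F$ and $F'$ be complete discretely valued fields with residue field $k$. Let $H/F$ and $H'/F'$ be residually split, simply connected semisimple groups with the same affine Cartan matrix.
\begin{enumerate}
\item There is an equivalence $LH\simeq LH'$ of group objects of $\Spf(k)$. For each type $J$, it is compatible with the equivalences $P_J\to M_J\cong M'_J\leftarrow P'_J$.
\item For each type $J$ we have $LH/P_J\simeq LH'/P'_J$ in $\Spf(k)$.
\item There is an equivalence of $\infty$-categories $\Spf(BLH)\simeq\Spf(BLH')$.
\end{enumerate}
\end{theorem}
\begin{proof}
We are in case (a), so $\cG=LH$. Propositions \ref{prop:building} and \ref{prop:rigid} give strong equivalences
\[ BLH\leftarrow\cX\to\cY\cong\cY'\leftarrow\cX'\to BLH', \]
which proves (3).

The trivial torsors define a map from the realization of $I_\bullet$ to $\cX$. This realization is contractible, because the poset of types has the least element $\emptyset$. Thus the displayed zigzag and the diagrams \eqref{eq:zigzag} are pointed. Taking fibres over the base point in \eqref{eq:zigzag} proves (2).

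Apply Lemma \ref{lem:strong}(3) to a square whose top row is the identity of $\Spec k$. It shows that a pointed strong equivalence induces a motivic equivalence on loop objects formed in $\PSh$, and this map is a homomorphism. So taking loop objects in \eqref{eq:zigzag} proves (1).
\end{proof}

\begin{example}
For fixed $n\geq3$, consider the quasi-split groups $\mathrm{SU}_n$ attached to the ramified quadratic extensions of $\Q_2$ and to the ramified Artin--Schreier extensions of $\FF_2(\!(t)\!)$. They are all wildly ramified, and their loop groups are all equivalent in $\Spf(\FF_2)$.

More generally, Tits' tables \cite[\S4]{Tits} show that every affine Cartan matrix comes from a residually split group over $k(\!(t)\!)$. So in Theorem \ref{thm:groups} one can always find a partner $H'$ in equal characteristic.
\end{example}

\subsection*{Free loop spaces and cochains}
Reduction modulo $\pi$ extends from $O^\times$ to a homomorphism $F^\times\to k^\times$ sending $\pi$ to $1$. Nothing like this exists for $\mathrm{SL}_n(F)$, which is simple modulo its centre. It does exist up to homotopy.

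\begin{corollary}\label{cor:free}
Let $G$ be a split, simply connected semisimple $O$-group, and put $L^+G(R)=G(O_R)$. Then
\[ LG\simeq\pf\big(\underline{\mathrm{Map}}(\Gm,G_k)\big) \]
as group objects of $\Spf(k)$, where the unpointed mapping object is formed in $\Spc(k)$. Moreover the reduction map $L^+G\to G_k$ extends to a homomorphism $LG\to G_k$ of group objects of $\Spf(k)$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:groups}(1) we may assume that $O=k[[t]]$. Put $L_0(R)=G_k(R[t,t^{-1}])$ and $L_0^+(R)=G_k(R[t])$. On smooth affine schemes, the singular construction of $G_k$ computes its motivic localization \cite{AHW2,AHW3}. Hence $L_0|_{\Sm_k}$ represents the group $\underline{\mathrm{Map}}(\Gm,G_k)$. By Lemma \ref{lem:pf}, it remains to show that $L_0\to LG$ is a motivic equivalence.

By \cite[Section 3]{Bac}, the map $L_0(R)/L_0^+(R)\to\Gr_{G_k}(R)$ is bijective for local rings $R$ of smooth $k$-varieties. Both sides commute with filtered colimits, so by Temkin's theorem it is bijective for perfect valuation rings. Consequently $L_0\times^{L_0^+}L^+G\to LG$ is a local equivalence, where the quotient is formed in presheaves. The action of $L_0^+$ is free, so the source is a two-sided bar construction. The substitution $t\mapsto st$ contracts both $L_0^+$ and $L^+G$ onto $G_k$, so $L_0^+\to L^+G$ is a motivic equivalence. Hence so is
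\[ L_0=L_0\times^{L_0^+}L_0^+\to L_0\times^{L_0^+}L^+G. \]
For the last assertion use evaluation $L_0\to G_k$ at $t=1$. It is the identity on the constant loops $G_k\simeq L^+G$.
\end{proof}

Finally we record a consequence whose statement does not involve motivic spaces.

\begin{corollary}\label{cor:cochains}
Let $k$ be algebraically closed, let $\ell\neq p$ be a prime, and let $G$ be a reductive $O$-group. Write $G_\CC$ for the complex group with the same root datum. Then there is an equivalence of $E_\infty$-algebras
\[ R\Gamma_{\text{\rm\'et}}(\Gr_G,\FF_\ell)\simeq C^*(\Omega G_\CC(\CC),\FF_\ell). \]
\end{corollary}
\begin{proof}
\'Etale cohomology with $\FF_\ell$-coefficients is invariant under perfection and under $\A^1$-homotopy, and it satisfies cdh descent by proper base change. By Remark \ref{rem:cdh} it factors through $\Spf(k)$. So by Theorem \ref{thm:main} we may replace $\Gr_G$ by $\Gr_{G_k}$.

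The latter is the base change of an increasing union of projective schemes $f_i\colon X_i\to\Spec\Z$, each paved by affine spaces over $\Z$ \cite{Fal}. Thus the complexes $Rf_{i*}\FF_\ell$ have locally constant cohomology sheaves on $\Spec\Z[1/\ell]$. The specialization maps and Artin's comparison theorem identify $R\Gamma_{\text{\rm\'et}}(X_{i,k},\FF_\ell)$ with $C^*(X_i(\CC),\FF_\ell)$, as $E_\infty$-algebras and compatibly in $i$. Pass to the limit and apply the theorem of Quillen and Garland--Raghunathan.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AD} B.~Antieau and R.~Datta, \emph{Valuation rings are derived splinters}, Math. Z. 299 (2021).

\bibitem{AHW2} A.~Asok, M.~Hoyois and M.~Wendt, \emph{Affine representability results in $\A^1$-homotopy theory II: principal bundles and homogeneous spaces}, Geom. Topol. 22 (2018).

\bibitem{AHW3} A.~Asok, M.~Hoyois and M.~Wendt, \emph{Affine representability results in $\A^1$-homotopy theory III: finite fields and complements}, Algebr. Geom. 7 (2020).

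\bibitem{Bac} T.~Bachmann, \emph{Affine Grassmannians in $\A^1$-homotopy theory}, Selecta Math. 25 (2019); arXiv:1801.08471.

\bibitem{Ban} K.~Bando, \emph{Derived Satake category and affine Hecke category in mixed characteristics}, arXiv:2310.16244.

\bibitem{BC} S.~Bartling and R.~\c{C}ilo\u{g}lu, \emph{Parahoric motivic Hecke categories in equal and mixed characteristic}, arXiv:2609.05123.

\bibitem{BS} B.~Bhatt and P.~Scholze, \emph{Projectivity of the Witt vector affine Grassmannian}, Invent. Math. 209 (2017).

\bibitem{BK} C.~Broto and N.~Kitchloo, \emph{Classifying spaces of Kac--Moody groups}, Math. Z. 240 (2002).

\bibitem{BT1} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local I}, Publ. Math. IH\'ES 41 (1972).

\bibitem{BT2} F.~Bruhat and J.~Tits, \emph{Groupes r\'eductifs sur un corps local II}, Publ. Math. IH\'ES 60 (1984).

\bibitem{BT3} F.~Bruhat and J.~Tits, \emph{Groupes alg\'ebriques sur un corps local III}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 34 (1987).

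\bibitem{CORS} J.~D.~Christensen, M.~Opie, E.~Rijke and L.~Scoccola, \emph{Localization in homotopy type theory}, High. Struct. 4 (2020).

\bibitem{EHIK} E.~Elmanto, M.~Hoyois, R.~Iwasa and S.~Kelly, \emph{Cdh descent, cdarc descent, and Milnor excision}, Math. Ann. 379 (2021).

\bibitem{Fal} G.~Faltings, \emph{Algebraic loop groups and moduli spaces of bundles}, J. Eur. Math. Soc. 5 (2003).

\bibitem{GK} O.~Gabber and S.~Kelly, \emph{Points in algebraic geometry}, J. Pure Appl. Algebra 219 (2015).

\bibitem{GR} H.~Garland and M.~S.~Raghunathan, \emph{A Bruhat decomposition for the loop space of a compact group: a new approach to results of Bott}, Proc. Nat. Acad. Sci. USA 72 (1975).

\bibitem{KP} T.~Kaletha and G.~Prasad, \emph{Bruhat--Tits theory: a new approach}, Cambridge University Press, 2023.

\bibitem{HTT} J.~Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, 2009.

\bibitem{McN} G.~McNinch, \emph{Linearity for actions on vector groups}, J. Algebra 397 (2014).

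\bibitem{Mit} S.~A.~Mitchell, \emph{Quillen's theorem on buildings and the loops on a symmetric space}, Enseign. Math. 34 (1988).

\bibitem{MP} A.~Moy and G.~Prasad, \emph{Unrefined minimal $K$-types for $p$-adic groups}, Invent. Math. 116 (1994).

\bibitem{PR} G.~Pappas and M.~Rapoport, \emph{Twisted loop groups and their affine flag varieties}, with an appendix by T.~Haines and M.~Rapoport, Adv. Math. 219 (2008).

\bibitem{Ric} T.~Richarz, \emph{Affine Grassmannians and geometric Satake equivalences}, Int. Math. Res. Not. (2016).

\bibitem{TT} J.~Tao and R.~Travkin, \emph{The affine Hecke category is a monoidal colimit of finite Hecke categories}, arXiv:2009.10998.

\bibitem{Tem} M.~Temkin, \emph{Inseparable local uniformization}, J. Algebra 373 (2013).

\bibitem{Tits} J.~Tits, \emph{Reductive groups over local fields}, Proc. Sympos. Pure Math. 33, Part 1, 1979.

\bibitem{Voe} V.~Voevodsky, \emph{Unstable motivic homotopy categories in Nisnevich and cdh-topologies}, J. Pure Appl. Algebra 214 (2010).

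\bibitem{YZ} Z.~Yun and X.~Zhu, \emph{Affine Hecke categories in equal and mixed characteristic}, arXiv:2511.10071.

\bibitem{Zhu} X.~Zhu, \emph{Affine Grassmannians and the geometric Satake in mixed characteristic}, Ann. of Math. 185 (2017).

\end{thebibliography}

\end{document}
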